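\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mbo}{\mathbb{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cox}{\mathsf{h}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\wtil}[1]{\widetilde{#1}}
\newcommand{\what}[1]{\widehat{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Crossing symmetry and isomorphisms\\[2mm] between exceptional $W$-algebras}
\end{center}
\begin{center}
Claude\\
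Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent\textbf{Abstract.} We give a short proof, requiring no machine computation, of the three isomorphisms between exceptional $W$-algebras discovered by van Ekeren and Nakatsuka.

\section{Introduction}

This note contains a new proof of Theorem \ref{thm:main} below, which is due to van Ekeren and Nakatsuka \cite{vEN}. Every calculation in the proof can be done by hand.

To a simple Lie algebra $\g$, a nilpotent orbit $\mbo\subset\g$ and a level $k$, quantised Drinfeld-Sokolov reduction attaches a vertex algebra $W^k(\mbo)$ \cite{KRW}. When $k=-h^\vee+p/u$ is admissible we write $W(\mbo,p/u)$ for its simple quotient, as in \cite{vEN}. Orbits are named by their Bala-Carter labels. Thus $B_3$ and $G_2$ are principal, while $E_7(a_1)$ and $E_8(a_1)$ are subregular.

\begin{thm}\label{thm:main}
The following vertex algebras are isomorphic:
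\begin{align*}
\textup{(1)}\quad W(E_7(a_1),19/16)&\cong W(B_3,8/7),\\
\textup{(2)}\quad W(E_7(a_1),18/17)&\cong W(G_2,4/17),\\
\textup{(3)}\quad W(E_8(a_1),31/27)&\cong W(G_2,9/7).
\end{align*}
\end{thm}

We show that each algebra on the right is determined by its central charge and its first few graded dimensions. Write $\chi_W(q)=\sum_n\dim(W_n)q^n$ and $(q)_\infty=\prod_{n\geq1}(1-q^n)$.

\begin{thm}\label{thm:recog}
Let $V$ be the right hand side of \textup{(1)}, \textup{(2)} or \textup{(3)}. Let $W$ be a simple conformal vertex algebra of central charge $-135/8$, $-1420/17$ or $-590/9$ respectively, such that
\begin{equation}\label{eq:hyp}
(q)_\infty\,\chi_W(q)=
\begin{cases}
1-q+q^4+q^6+O(q^{11})&\text{in case \textup{(1)}},\\
1-q+q^6+O(q^{13})&\text{in cases \textup{(2)} and \textup{(3)}}.
\end{cases}
\end{equation}
Then $W\cong V$.
\end{thm}

This also yields an isomorphism conjectured by K.~Sun (Remark \ref{rem:sun}). We do not treat the fourth isomorphism, of type $F_4$, which is predicted in \cite{vEN}.

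The proof in \cite{vEN} uses characters to find the Virasoro module structure in low conformal weight. It then establishes uniqueness of the OPEs by solving the Jacobi identities, a quadratic system in $75$ unknowns for $G_2$ and in $216$ unknowns for $B_3$. The $B_3$ system has to be solved again in the presence of a null field. Surjectivity in cases (1) and (3) comes from expanding the characters to order $25$.

We keep the first of these steps and replace the others. Rather than solve for the OPEs, we subtract the four-point functions of two candidate algebras. The difference is a symmetric rational function with poles of low order, so it lies in a space of dimension at most two. This gives \emph{linear} equations for the differences of the squared structure constants, and the largest matrix to be inverted is $2\times2$. The null field causes no extra work. Surjectivity follows because, by Arakawa's classification \cite{A15}, all irreducible $V$-modules have small conformal weight. As a result, characters are needed only to order $12$. No result of \cite{vEN} is assumed.

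Constraining $W$-algebras by crossing symmetry is an old idea, the conformal bootstrap of \cite{BPZ}. It was applied to a field of weight $6$ by Bouwknegt \cite{Bou} and by Figueroa-O'Farrill and Schrans \cite{FS}, who obtained existence and uniqueness at generic central charge. For algebras with generators of weights $2,4,6$ see \cite{KWatts} and \cite{KL}. We use none of these classifications. Controlling a conformal extension through the modules of a rational subalgebra is also a familiar method; see \cite{AE}, \cite{AEM} and \cite{ABEY}.

\section{Background}

\subsection{Vertex algebras}\label{sec:va}

Conformal vertex algebras are $\Z_+$-graded with finite dimensional components. Those we consider have $V_0=\C\vac$ and $V_1=0$. If such a $V$ is simple, it has a nondegenerate symmetric invariant form with $(\vac,\vac)=1$ \cite{FHL,Li}. We call the complex number $(v,v)$ the \emph{norm} of $v$. For $a$ of weight $\D_a$ we write
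\[
Y(a,z)=\sum_n a_{(n)}z^{-n-1}=\sum_n a_nz^{-n-\D_a}.
\]
If $a$ is quasi-primary (that is, $L_1a=0$) and of even weight, then $a_n$ is adjoint to $a_{-n}$.

For primary vectors $a,b,e$ of even weights put
\[
C(a,b,e)=(e,a_{\D_b-\D_e}b).
\]
By invariance and skew-symmetry this is symmetric in $a,b,e$, and $C(a,b,\vac)=(a,b)$. We recall the \emph{Ward identities} \cite{BPZ}. If $X,X',X''$ lie in the enveloping algebra of the Virasoro algebra, then $(X''e,(Xa)_{(n)}X'b)$ equals $C(a,b,e)$ times a number depending only on $X,X',X''$, $n$, the three weights and the central charge.

We also need the universal property of a vertex algebra $\wtil V$ freely generated by homogeneous vectors $X^i$ of positive weights. Let $w^i$ be vectors of the same weights in a conformal vertex algebra $W$. Suppose that for all $i,j$ and $n\geq0$ there is a normally ordered polynomial $R$, in the generators and their derivatives, with $X^i_{(n)}X^j=R(X)$ and $w^i_{(n)}w^j=R(w)$. Then $X^i\mapsto w^i$ extends to a homomorphism $\wtil V\to W$. Indeed, by the usual reordering argument \cite{DSK}, the subalgebra of $\wtil V\times W$ generated by the pairs $(X^i,w^i)$ is spanned by PBW monomials in these pairs. It therefore projects bijectively onto $\wtil V$.

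\subsection{Representation theory of the Virasoro Lie algebra}\label{sec:vir}

From now on $c$ is one of the three central charges in Theorem \ref{thm:recog}. Write $c=13-6(t+t^{-1})$. The values
\[
(c-1)(c-25)=\frac{143\cdot335}{8^2},\qquad\frac{1437\cdot1845}{17^2},\qquad\frac{599\cdot815}{9^2}
\]
are not rational squares, so $t$ is irrational. Hence the vacuum module $V(c)$ is irreducible, and the only rational zeros of the Kac determinants are $h=(r^2-1)(1-c)/24$ with $r\in\Z_{>0}$ (see \cite{IK}). None of these equals $4$ or $6$. So the Verma modules $M(c,4)$ and $M(c,6)$ are irreducible.

Put $S=\{4,6\}$ in case (1) and $S=\{6\}$ in cases (2) and (3).

\begin{lem}\label{lem:dec}
Let $W$ be as in Theorem \ref{thm:recog}. There are primary vectors $e_h\in W_h$ of norm $1$, for $h\in S$, such that the Virasoro submodule generated by $\vac$ and the $e_h$ is an orthogonal direct sum
\[
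V(c)\oplus\bigoplus_{h\in S}M(c,h)
\]
and contains $W_n$ for all $n\leq10$.
\end{lem}

\begin{proof}
Start with $M=V(c)$. The form is nondegenerate on $M$, so $M^\perp$ is a complementary submodule. By \eqref{eq:hyp} its lowest component has weight $h=\min S$ and dimension one. This component is spanned by a primary vector of nonzero norm, which we rescale to obtain $e_h$. Add the irreducible module $M(c,h)$ generated by $e_h$ to $M$, and repeat until $S$ is exhausted. By \eqref{eq:hyp} the final complement vanishes in weights up to $10$.
\end{proof}

We abbreviate $C(e_i,e_j,e_l)$ to $C_{ijl}$.

Let $a,b$ be primary of even weights and let $e=e_h$. Define a linear functional $\gamma$ on $M(c,h)$ by
\begin{equation}\label{eq:gamma}
\gamma(e)=1,\qquad\gamma(L_{-j}w)=(n+j\D_a-\D_b)\gamma(w)\quad(j\geq1,\ w\text{ of weight }n).
\end{equation}
The relation $[L_j,a_r]=(j(\D_a-1)-r)a_{r+j}$ gives
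\[
(w,a_{\D_b-n}b)=C(a,b,e)\gamma(w)
\]
for $w\in M(c,h)$ of weight $n$. Let $E$ be a nondegenerate subspace of $M(c,h)$ in weight $n$, with basis $\{w_i\}$ and Gram matrix $\Gamma$. The orthogonal projection of $a_{\D_b-n}b$ to $E$ then has norm $C(a,b,e)^2$ times
\begin{equation}\label{eq:norm}
\sum_{i,l}\gamma(w_i)(\Gamma^{-1})_{il}\gamma(w_l).
\end{equation}
We denote \eqref{eq:norm} by $F_j(\D_a,\D_b;h)$ if $E$ is the whole component of weight $h+j$. We denote it by $\beta_j(\D_a,\D_b;h)$ if $E$ is the space of quasi-primary vectors of that weight. Note that $\beta_0=1$.

\subsection{Nilpotent orbits and affine \texorpdfstring{$W$}{W}-algebras}\label{sec:W}

Let $\g$ have rank $\ell$, Coxeter number $\cox$, highest root $\theta$ and Weyl vectors $\rho$, $\rho^\vee$, with $(\theta,\theta)=2$. Let $f\in\mbo$, and let $\xi$ be half the neutral element of an $\mathfrak{sl}_2$-triple containing $f$. For our four orbits the eigenvalues of $\operatorname{ad}\xi$ are integers. We write $d_j=d_{-j}$ for the multiplicity of the eigenvalue $j$. The table lists the highest $\xi$-eigenvalues of the irreducible $\mathfrak{sl}_2$-summands of $\g$, which we call exponents. For $j\geq0$, the number of exponents that are at least $j$ is $d_j$.

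Put $\kappa=k+h^\vee=p/u$. By \cite{KRW,KW04} the algebra $W^k(\mbo)$ is freely generated by one field of weight $j+1$ for each exponent $j$. Its central charge is $d_0-12|\rho-\kappa\xi|^2/\kappa$.
\[
\begin{array}{c|l|c|l}
\mbo&\text{exponents}&|\xi|^2&\text{central charge}\\\hline
G_2&1,5&14&194-56/\kappa-168\kappa\\
B_3&1,3,5&14&267-105/\kappa-168\kappa\\
E_7(a_1)&1,3,5,5,7,8,9,11,13&231/2&3645-2394/\kappa-1386\kappa\\
E_8(a_1)&1,5,7,9,11,13,14,17,19,23&380&11650-7440/\kappa-4560\kappa
\end{array}
\]
Substitution shows that both sides of each isomorphism have the central charge given in Theorem \ref{thm:recog}.

All six levels are principal admissible, and we put $m=p-h^\vee\in\Z_+$. In all six cases $W(\mbo,p/u)$ is the reduction of the simple affine vertex algebra $L_k(\g)$, and the other cohomology groups of the reduction vanish. See \cite{A07} for the principal orbits and \cite{Aassoc,AE} for the subregular ones.

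\subsection{Principal \texorpdfstring{$W$}{W}-algebras}\label{sec:prin}

Let $V$ be one of the three principal $W$-algebras of Theorem \ref{thm:main}. Write $V=\wtil V/I$, where $\wtil V$ is the universal $W$-algebra and $I$ is its unique maximal ideal. Put
\[
n_0=(m+1)(u-\cox+1).
\]
Thus $n_0=8$ in case (1) and $n_0=12$ in cases (2) and (3). The next lemma is known (compare \cite[Section 3]{CL}), but we include the derivation.

\begin{lem}\label{lem:ideal}
The ideal $I$ is generated by its component of weight $n_0$.
\end{lem}

\begin{proof}
We use the ``$-$'' reduction $H_-$ of \cite{FKW}. By \cite[Section 7]{A07} it is exact on the category $\mathcal O$ at level $k$. It takes the Verma module $M(\mu)$ to a Verma module over $\wtil V$ of lowest conformal weight
\[
\frac{|\bar\mu+\rho|^2-|\rho-\kappa\rho^\vee|^2}{2\kappa},
\]
where $\bar\mu$ is the finite part of $\mu$. Moreover, since $u\geq\cox$, we have $H_-(L(\la))=V$ for the admissible weight $\la=t_{-\rho^\vee}(k\Lambda_0+\what\rho)-\what\rho$.

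The simple integral roots of $\la$ are $\al_i+\delta$ for $1\leq i\leq\ell$, and $-\theta+(u-\cox+1)\delta$. On the corresponding coroots $\la+\what\rho$ takes the values $1$ and $m+1$. By \cite{KW88} there is an exact sequence
\[
\bigoplus_{\al}M(s_\al\circ\la)\to M(\la)\to L(\la)\to0,
\]
with $\al$ running over these roots. Apply $H_-$. The modules on the left become Verma modules of lowest weights $1,\dots,1$ and $n_0$. So the kernel of $H_-(M(\la))\to V$ is generated in weights $1$ and $n_0$. This map factors through a surjection onto $\wtil V$, and $\wtil V_1=0$.
\end{proof}

\begin{lem}\label{lem:weights}
Every irreducible $V$-module has lowest conformal weight less than $10$.
\end{lem}

\begin{proof}
By \cite[Main Theorem]{A15} the irreducible $V$-modules are the minimal series modules of \cite{FKW}. Their lowest weights are
\[
h_{\la,\mu}=\frac{|u\la-p\mu+\nu|^2-|\nu|^2}{2pu},\qquad\nu=u\rho-p\rho^\vee.
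\]
Here $\la$ is a dominant integral weight with $(\la,\theta)\leq m$, and $\mu$ is a dominant integral coweight with $(\mu,\theta)\leq u-\cox$. Since $(\la,\mu)\geq0$,
\[
h_{\la,\mu}\leq\frac{u|\la|^2}{2p}+\frac{p|\mu|^2}{2u}+\frac{(\la,\nu)}p-\frac{(\mu,\nu)}u.
\]
Inspecting the vertices of the fundamental alcove, we see that a dominant $\eta$ satisfies $|\eta|^2\leq(\eta,\theta)^2$ for $B_3$, and $|\eta|^2\leq\frac23(\eta,\theta)^2$ for $G_2$.

In case (1) we use the standard coordinates. Then $\mu$ is $0$ or $(1,0,0)$, and $\nu=-\frac12(13,11,9)$ is antidominant. So $h_{\la,\mu}\leq\frac{63}{16}+\frac47+\frac{13}{14}<6$.

In case (2) we have $\la=0$ and $\nu$ is dominant, so $h_{\la,\mu}\leq\frac2{17}\cdot\frac23\cdot11^2<10$.

In case (3) we have $\mu=0$ and $\nu$ is antidominant, so $h_{\la,\mu}\leq\frac7{18}\cdot\frac23\cdot5^2<7$.
\end{proof}

\section{Character formulas}\label{sec:char}

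In this section we verify \eqref{eq:hyp} for all six algebras of Theorem \ref{thm:main}.

\subsection{Reduction to an integrable module}

The Kac-Wakimoto character formula \cite{KW88} says that $\ch L_k(\g)/\ch V^k(\g)$ is obtained from $\ch L_m(\g)/\ch V^m(\g)$ by replacing $q$ with $q^u$. By the Euler-Poincar\'e principle \cite{KRW,KW08}, the character of the reduction of $L_k(\g)$ is $\chi_{W^k(\mbo)}$ times this ratio, specialised at $e^\al=q^{-(\al,\xi)}$. For a subquotient $X$ of $V^m(\g)$ put $\langle X\rangle=\tr_Xq^{uL_0-\xi}$. Then
\[
\chi_{W^k(\mbo)}=\prod_{n\geq1}(1-q^n)^{d_n-d_0},\qquad
\langle V^m(\g)\rangle=\prod_{n\geq1}\prod_{j\in\Z}(1-q^{un-j})^{-d_j}.
\]
Since $d_j=0$ for $|j|\geq u$, we obtain
\begin{equation}\label{eq:char}
\chi_{W(\mbo,p/u)}=P\cdot\langle L_m(\g)\rangle,\qquad
P=\frac{\chi_{W^k(\mbo)}}{\langle V^m(\g)\rangle}=\prod_{n\geq1}(1-q^n)^{-\sigma_n},
\end{equation}
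where $\sigma_n=d_0-d_n-d_{u-n}$ for $0<n<u$. For $m=0$ this is the product formula of \cite{KW17}; see also \cite{ABEY}.

\subsection{The principal algebras}

The kernel $J$ of $V^m(\g)\to L_m(\g)$ is generated by the singular vector $v=f_0^{m+1}\vac$, where $f_0,\dots,f_\ell$ are the negative Chevalley generators of $\what\g$. By \eqref{eq:char},
\[
\chi_V=\chi_{\wtil V}-P\langle J\rangle.
\]
In the grading by $uL_0-\xi$, the generators $f_1,\dots,f_\ell$ have degree $1$ and $f_0$ has degree $u-\cox+1$. So $v$ has degree $n_0$.

For $G_2$ this gives $P\langle J\rangle=q^{12}+O(q^{13})$. On the other hand
\[
(q)_\infty\chi_{\wtil V}=(1-q)\prod_{n\geq6}(1-q^n)^{-1}=1-q+q^6+q^{12}+O(q^{13}),
\]
and \eqref{eq:hyp} follows in cases (2) and (3).

For $B_3$ the vector $v$ has finite weight $4\theta=4\varpi_2$. The components of $J$ of degrees $8$, $9$, $10$ therefore have bases
\[
\{v\},\qquad\{f_2v\},\qquad\{f_2^2v,\ f_1f_2v,\ f_3f_2v,\ f_0v\}.
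\]
Since $\sigma_1=\sigma_2=0$, we have
\[
(q)_\infty P\langle J\rangle=(1-q-q^2)(q^8+q^9+4q^{10})+O(q^{11})=q^8+2q^{10}+O(q^{11}).
\]
On the other hand $(q)_\infty\chi_{\wtil V}=1-q+q^4+q^6+q^8+2q^{10}+O(q^{11})$, and \eqref{eq:hyp} follows in case (1).

\subsection{The subregular algebras}

In case (2) we have $m=0$, so the character is $P$. Here
\[
(\sigma_1,\dots,\sigma_{12})=(0,1,1,1,1,2,2,2,2,2,2,1).
\]
Thus $P=(1-q^{12})\chi_{W^k(G_2)}+O(q^{13})$, which gives \eqref{eq:hyp}.

In cases (1) and (3) we have $m=1$. Following \cite{vEN}, we use the Frenkel-Kac realisation \cite{FK} of $L_1(\g)$ on the root lattice $Q$:
\[
\langle L_1(\g)\rangle=\prod_{n\geq1}(1-q^{un})^{-\ell}\sum_{\al\in Q}q^{u|\al|^2/2-(\al,\xi)}.
\]
By the Cauchy-Schwarz inequality, a vector with $|\al|\geq2$ contributes an exponent at least $2(u-|\xi|)$. This exceeds $10$ in case (1) and $12$ in case (3). So in the required range only $0$ and the roots contribute, and the coefficient of $q^n$ in $\langle L_1(\g)\rangle$ is $d_{u-n}$ for $n>0$. The calculation of \eqref{eq:char} is as follows.
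\[
\begin{array}{cc|ccccccccccccc}
&n&0&1&2&3&4&5&6&7&8&9&10&11&12\\\hline
(1)&\sigma_n&&0&1&0&1&0&2&1&1&1&2\\
&P&1&0&1&0&2&0&4&1&6&2&10\\
&\langle L_1(\g)\rangle&1&0&0&1&1&2&2&3&4&5&5\\
&\chi_W&1&0&1&1&3&3&7&8&14&18&28\\\hline
(3)&\sigma_n&&0&1&1&0&0&1&1&1&1&1&1&2\\
&P&1&0&1&1&1&1&3&2&4&5&6&7&12\\
&\langle L_1(\g)\rangle&1&0&0&0&1&1&1&1&2&2&3&3&3\\
&\chi_W&1&0&1&1&2&2&5&5&9&11&17&21&32
\end{array}
\]
The two rows labelled $\chi_W$ are the initial coefficients of $(1-q+q^4+q^6)/(q)_\infty$ and $(1-q+q^6)/(q)_\infty$, as required.

\section{Four-point functions}

\subsection{Crossing symmetry}

Let $a$ be a primary vector of weight $\D\in\{4,6\}$ in a simple vertex algebra as in Section \ref{sec:va}. Let $N_n(a)$ be the norm of the orthogonal projection of $a_{\D-n}a$ to the space of quasi-primary vectors of weight $n$.

\begin{lem}\label{lem:cross}
Let $a'$ be a primary vector of the same weight in a second such algebra, and put $\eps_n=N_n(a)-N_n(a')$. Suppose that $\eps_n=0$ for $n<\D$. Then
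\begin{align}
&\eps_6=\tfrac{20}9\eps_4,\qquad\eps_8=\tfrac{493}{286}\eps_4&&\text{if }\D=4,\label{eq:cross4}\\
&\eps_{10}=\tfrac8{17}\eps_8+\tfrac{189}{65}\eps_6&&\text{if }\D=6.\label{eq:cross6}
\end{align}
\end{lem}

\begin{proof}
The correlation function
\[
\Phi(z_1,z_2,z_3)=(a,Y(a,z_1)Y(a,z_2)Y(a,z_3)\vac)
\]
is rational and symmetric, with poles only on the diagonals \cite{FHL}. It is homogeneous of degree $-2\D$, and it is translation invariant because $L_1a=0$. We have
\[
G(x):=x^{2\D}\Phi(1,x,0)=\sum_{n\geq0}(a_{\D-n}a,a_{\D-n}a)x^n.
\]

Let $w$ be quasi-primary of weight $n>0$. The norm of $L_{-1}^jw$ is $j!\,(2n)_j(w,w)$, and its pairing with $a_{\D-n-j}a$ is $(n)_j(w,a_{\D-n}a)$, where $(n)_j$ is the rising factorial. Hence
\[
G(x)=\sum_nN_n(a)k_n,\qquad k_0=1,\quad k_n=x^n\,{}_2F_1(n,n;2n;x).
\]
Only even $n$ occur, because
\[
(w,Y(a,z_1)Y(a,z_2)\vac)=(w,a_{\D-n}a)(z_1-z_2)^{n-2\D}
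\]
is symmetric. Put $y=x^2/(1-x)$. The quadratic transformation \cite[15.8.14]{DLMF} gives $k_n=y^{n/2}\,{}_2F_1(\frac n2,\frac n2;n+\frac12;-\frac y4)$, so that
\begin{align*}
k_4&=y^2-\tfrac29y^3+\tfrac1{22}y^4+\cdots,&k_6&=y^3-\tfrac9{26}y^4+\tfrac6{65}y^5+\cdots,\\
k_8&=y^4-\tfrac8{17}y^5+\cdots,&k_{10}&=y^5+\cdots.
\end{align*}

Define $\Phi'$ and $G'$ in the same way for $a'$. By hypothesis $G-G'=O(x^\D)$. So $\Phi-\Phi'$ has a pole of order at most $\D$ along $z_2=z_3$, and by symmetry along every diagonal. Put
\[
\varpi=(z_1-z_2)(z_1-z_3)(z_2-z_3),\qquad s=\tfrac12\sum_{i<j}(z_i-z_j)^2.
\]
Then $\varpi^\D(\Phi-\Phi')$ is a symmetric translation invariant polynomial of degree $\D$. Such polynomials form a free algebra on generators of degrees $2$ and $3$. So this one is a multiple of $s^2$ if $\D=4$, and a linear combination of $s^3$ and $\varpi^2$ if $\D=6$.

At $(1,x,0)$ we have $\varpi=x(1-x)$ and $s=(1-x)(1+y)$. Therefore
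\[
\sum_n\eps_nk_n=
\begin{cases}
\eps_4\,y^2(1+y)^2&\text{if }\D=4,\\
\eps_6\,y^3(1+y)^3+\text{const}\cdot y^4&\text{if }\D=6.
\end{cases}
\]
Compare the coefficients of $y^3$ and $y^4$ in the first case, and of $y^5$ in the second.
\end{proof}

\subsection{Virasoro coefficients}

The next lemma contains all the remaining arithmetic.

\begin{lem}\label{lem:nonzero}
For each of the three central charges,
\begin{equation}\label{eq:nz1}
\beta_4(6,6;6)\neq\tfrac8{17}\beta_2(6,6;6)+\tfrac{189}{65}.
\end{equation}
For $c=-135/8$ we also have
\begin{gather}
\beta_4(4,4;4)+\left(\tfrac{20}9-\beta_2(4,4;4)\right)\beta_2(4,4;6)\neq\tfrac{493}{286},\label{eq:nz2}\\
5F_1(4,6;6)-4F_2(4,6;6)+F_3(4,6;6)\neq0.\label{eq:nz3}
\end{gather}
\end{lem}

\begin{proof}
We work in $M=M(c,h)$, with highest weight vector $e$. Quasi-primary vectors are orthogonal to $L_{-1}M$. In a pairing of two quasi-primary vectors we may therefore reduce one of them modulo $L_{-1}M$.

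\emph{Level $2$.} The quasi-primary vector $v_2=(L_{-2}-\frac3{4h+2}L_{-1}^2)e$ has norm $(c+24)/2$ if $h=4$, and $(13c+516)/26$ if $h=6$. From \eqref{eq:gamma} we find:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc}
(\D_a,\D_b;h)&(4,4;4)&(4,4;6)&(4,6;6)&(6,6;6)\\\hline
\gamma(v_2)&\frac{14}3&\frac{67}{13}&\frac{74}{13}&\frac{93}{13}\\
\beta_2&\frac{392}{9(c+24)}&\frac{8978}{13(13c+516)}&\frac{10952}{13(13c+516)}&\frac{17298}{13(13c+516)}
\end{array}
\]

\emph{Level $4$, with $\D_a=\D_b=h$.} A basis of the quasi-primary vectors is
\begin{align*}
A&=\left(L_{-2}^2-\tfrac32L_{-3}L_{-1}+\tfrac35(h-1)L_{-4}\right)e,\\
B&=\frac{4h(2h+1)L_{-4}-10(2h+1)L_{-3}L_{-1}+20L_{-2}L_{-1}^2-\frac{15}{2h+3}L_{-1}^4}{4(h+3)(2h+5)}\,e.
\end{align*}
The Virasoro relations and \eqref{eq:gamma} give the following table. Its first column lists operators to be applied to $e$, and the blank entries are not needed.
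\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
&\text{mod }L_{-1}M&(L_{-4}e,\cdot)&(L_{-2}^2e,\cdot)&\gamma\\\hline
L_{-4}&L_{-4}&8h+5c&24h+3c&4h\\
L_{-3}L_{-1}&-2L_{-4}&14h&30h&h(3h+1)\\
L_{-2}^2&L_{-2}^2&24h+3c&\frac12(8h+c)(8h+c+8)&4h(h+1)\\
L_{-2}L_{-1}^2&2L_{-4}&36h&&2h(h+1)^2\\
L_{-1}^4&0&120h&&(h)_4
\end{array}
\]
Thus $A\equiv(L_{-2}^2+\frac35(h+4)L_{-4})e$ and $B\equiv L_{-4}e$ modulo $L_{-1}M$, and we obtain:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc|cc}
h&(A,A)&(A,B)&(B,B)&\gamma(A)&\gamma(B)\\\hline
4&\frac12c^2+99c+\frac{24172}{25}&\frac{12}5(5c+29)&\frac{36}{1001}(55c+137)&\frac{154}5&\frac{188}{143}\\
6&\frac12c^2+169c+2478&18(c+9)&\frac2{51}(65c+319)&69&\frac{39}{17}
\end{array}
\]
The two Gram determinants are
\[
\tfrac{18}{1001}(c+24)(c+31)(55c-6)\quad\text{and}\quad\tfrac5{51}(c+2)(c+47)(13c+516).
\]
Formula \eqref{eq:norm} now gives
\begin{align*}
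\beta_4(4,4;4)&=\frac{28(2209c^2+2749692c+1811378)}{1287(c+24)(c+31)(55c-6)},\\
\beta_4(6,6;6)&=\frac{9(507c^2+1411618c+4106408)}{170(c+2)(c+47)(13c+516)}.
\end{align*}

The difference of the two sides of \eqref{eq:nz1} is therefore
\[
-\frac{9(2c-1)(7c+68)(3c+286)}{10(c+2)(c+47)(13c+516)},
\]
which is nonzero at our three values of $c$.

Each $\beta_j$ in \eqref{eq:nz2} is a ratio of integer polynomials in $c$, in which the denominator has the larger degree and an odd leading coefficient. At $c=-135/8$ the left hand side of \eqref{eq:nz2} is thus a rational number with odd denominator. The right hand side is not, so \eqref{eq:nz2} holds.

\emph{Level $3$, with $(\D_a,\D_b;h)=(4,6;6)$.} The quasi-primary vector is
\[
v_3=(L_{-1}^3-14L_{-2}L_{-1}+42L_{-3})e\equiv56L_{-3}e\pmod{L_{-1}M}.
\]
We have $L_3v_3=12(7c+68)e$ and $\gamma(v_3)=120$, so $\beta_3=150/(7(7c+68))$. The orthogonal bases $\{L_{-1}e\}$, $\{L_{-1}^2e,v_2\}$ and $\{L_{-1}^3e,L_{-1}v_2,v_3\}$ give
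\[
F_1=\tfrac43,\qquad F_2=\tfrac{50}{39}+\beta_2,\qquad F_3=\tfrac{100}{91}+\tfrac94\beta_2+\beta_3.
\]
Hence $5F_1-4F_2+F_3=\frac{240}{91}-\frac74\beta_2+\beta_3$. At $c=-135/8$ we have $\beta_2>2$ and $\beta_3<0$, so this number is negative.
\end{proof}

\section{Isomorphisms}

By Sections \ref{sec:W} and \ref{sec:char}, the left hand sides in Theorem \ref{thm:main} satisfy the hypotheses of Theorem \ref{thm:recog}. It remains to prove the latter.

Let $V$ and $W$ be as in that theorem. Lemma \ref{lem:dec} applies to both algebras. We write $e_h$ and $C_{ijl}$ for the primary vectors and structure constants of $V$, and $e'_h$ and $C'_{ijl}$ for those of $W$. We are free to change the sign of each $e'_h$.

\subsection{Reduction to the structure constants}

\begin{prop}\label{prop:red}
If $C_{ijl}=C'_{ijl}$ for all $i,j,l\in S$, then $W\cong V$.
\end{prop}

\begin{proof}
Let $\psi$ be the isometry between the Virasoro submodules of Lemma \ref{lem:dec} given by $\vac\mapsto\vac$ and $e_h\mapsto e'_h$. These submodules contain all vectors of weight at most $10$. So the Ward identities and nondegeneracy of the forms give
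\[
\psi(v_{(n)}w)=\psi(v)_{(n)}\psi(w)
\]
whenever $v$, $w$ and $v_{(n)}w$ have weight at most $10$.

Let $X^i$ be free generators of $\wtil V$, the first being the conformal vector. Their weights are at most $6$. Let $w^i\in W$ be obtained from $X^i$ by projecting to $V$ and applying $\psi$. The $w^i$ then satisfy every OPE relation of the $X^i$ of weight at most $10$. The only other relation is the one for $X_{(0)}X$, where $X$ is the generator of weight $6$. It follows from the rest by skew-symmetry:
\[
2X_{(0)}X=-\sum_{j\geq1}\frac{(-L_{-1})^j}{j!}X_{(j)}X.
\]
By Section \ref{sec:va} we obtain a conformal homomorphism $\varphi:\wtil V\to W$.

The kernel of $\varphi$ is a proper ideal, so it lies in $I$. By \eqref{eq:hyp} we have $\dim W_{n_0}=\dim V_{n_0}$, which forces $\ker\varphi$ to contain $I_{n_0}$. Lemma \ref{lem:ideal} gives $\ker\varphi=I$, and thus $V$ embeds in $W$.

By \eqref{eq:hyp} the $V$-module $W/V$ vanishes in weights up to $10$. Suppose it is nonzero. Its lowest component then contains an irreducible module over the Zhu algebra of $V$. So $V$ has an irreducible module of lowest weight greater than $10$, contrary to Lemma \ref{lem:weights}.
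\end{proof}

To compare the structure constants we use a consequence of Lemma \ref{lem:dec} and Section \ref{sec:vir}. For $\D\in S$ and $n\leq10$,
\begin{equation}\label{eq:eps}
N_n(e_\D)-N_n(e'_\D)=\sum_{h\in S,\ h\leq n}\left(C_{\D\D h}^2-C_{\D\D h}'^{\,2}\right)\beta_{n-h}(\D,\D;h).
\end{equation}
The contributions of $V(c)$ depend only on $c$ and $\D$, and have cancelled.

\subsection{Proof of isomorphisms (2) and (3)}\label{sec:G2}

Put $Z=C_{666}^2-C_{666}'^{\,2}$, and apply Lemma \ref{lem:cross} to $e_6$ and $e'_6$. By \eqref{eq:eps} we have $\eps_n=0$ for $n<6$, and
\[
\eps_6=Z,\qquad\eps_8=\beta_2(6,6;6)Z,\qquad\eps_{10}=\beta_4(6,6;6)Z.
\]
Together, \eqref{eq:cross6} and \eqref{eq:nz1} force $Z=0$. After changing the sign of $e'_6$ if necessary, we have $C_{666}=C'_{666}$, and Proposition \ref{prop:red} applies.\qed

\subsection{Proof of isomorphism (1)}

Write $a=e_4$, $b=e_6$, $a'=e'_4$ and $b'=e'_6$.

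\emph{Step 1: four copies of $a$.} Put $X=C_{444}^2-C_{444}'^{\,2}$ and $Y=C_{446}^2-C_{446}'^{\,2}$, and apply Lemma \ref{lem:cross} to $a$ and $a'$. By \eqref{eq:eps} we have $\eps_n=0$ for $n<4$, and
\[
\eps_4=X,\qquad\eps_6=\beta_2(4,4;4)X+Y,\qquad\eps_8=\beta_4(4,4;4)X+\beta_2(4,4;6)Y.
\]
The first equation of \eqref{eq:cross4} gives $Y=(\frac{20}9-\beta_2(4,4;4))X$. The second, together with \eqref{eq:nz2}, gives $X=0$. Hence $X=Y=0$.

\emph{Step 2: two copies each of $a$ and $b$.} For $r\in\Z$ put
\[
g(r)=(b,[a_r,a_{-r}]b)-(b',[a'_r,a'_{-r}]b').
\]
By the commutator formula,
\[
g(r)=\sum_{j\geq0}\binom{r+3}jg_j,\qquad g_j=\left(b,(a_{(j)}a)_0b\right)-\left(b',(a'_{(j)}a')_0b'\right).
\]
For $j\geq4$ the vector $a_{(j)}a$ has weight at most $3$ and lies in $V(c)$, so $g_j=0$ by the Ward identities. Thus $g$ is an odd polynomial of degree at most $3$. Every such polynomial satisfies
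\[
5g(1)-4g(2)+g(3)=0.
\]

On the other hand, $(b,[a_r,a_{-r}]b)$ is the norm of $a_{-r}b$ minus the norm of $a_rb$. Let $r\in\{1,2,3\}$. These two vectors have no component in $V(c)$, because $(a,b)=0$. Their components in $M(c,4)$ have the same norms as in $W$, because $Y=0$. Only $a_{-r}b$ has a component in $M(c,6)$. Therefore
\[
g(r)=\left(C_{466}^2-C_{466}'^{\,2}\right)F_r(4,6;6),\qquad r=1,2,3.
\]
By \eqref{eq:nz3} we conclude that $C_{466}^2=C_{466}'^{\,2}$. Then $g$ vanishes at $0,1,2,3$, so all the $g_j$ vanish.

By the Ward identities $g_3=C_{444}C_{466}-C'_{444}C'_{466}$, and $g_1$ is $C_{446}C_{666}-C'_{446}C'_{666}$ plus a multiple of $g_3$. Hence
\[
C_{444}C_{466}=C'_{444}C'_{466},\qquad C_{446}C_{666}=C'_{446}C'_{666}.
\]

\emph{Step 3: four copies of $b$.} Since $C_{466}^2=C_{466}'^{\,2}$, the term $h=4$ drops out of \eqref{eq:eps} for $\D=6$. The argument of Section \ref{sec:G2} now gives $C_{666}^2=C_{666}'^{\,2}$.

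The pairs $(C_{444},C_{466})$ and $(C'_{444},C'_{466})$ have equal squares and equal products, so they agree up to a common sign. The same holds for $(C_{446},C_{666})$ and $(C'_{446},C'_{666})$. Replacing $a'$ by $-a'$ changes the sign of the first pair only, and replacing $b'$ by $-b'$ changes the sign of the second pair only. We may therefore arrange that all four constants agree, and Proposition \ref{prop:red} applies.\qed

\medskip
This completes the proof of Theorems \ref{thm:recog} and \ref{thm:main}.

\begin{rem}\label{rem:sun}
Let $U$ be the $(2,16)$ minimal model of the $N=1$ superconformal algebra, which has central charge $-135/8$. K.~Sun conjectured that its even part $U_{\bar0}$ is isomorphic to $W(E_7(a_1),19/16)$; see the last remark of \cite{vEN}. This follows from Theorem \ref{thm:recog}.

Indeed $U_{\bar0}$ is simple, since the invariant form of $U$ is nondegenerate on it. By \cite{IK03},
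\[
(q)_\infty\chi_U=\prod_{n\geq1}(1+q^{n-1/2})\sum_{j\in\Z}\left(q^{16j^2+7j}-q^{16j^2+9j+1/2}\right).
\]
Write the product as $R_0+q^{1/2}R_1$, where
\begin{align*}
R_0&=1+q^2+q^3+2q^4+2q^5+3q^6+3q^7+5q^8+5q^9+7q^{10}+\cdots,\\
R_1&=1+q+q^2+q^3+2q^4+2q^5+3q^6+4q^7+5q^8+6q^9+\cdots.
\end{align*}
Modulo $q^{11}$ we get $(q)_\infty\chi_{U_{\bar0}}=(1+q^9)R_0-(q+q^8)R_1=1-q+q^4+q^6$. So $U_{\bar0}$ is isomorphic to both algebras in (1).
\end{rem}

\begin{thebibliography}{99}

\bibitem{A07} T. Arakawa, \emph{Representation theory of $W$-algebras}, Invent. Math. 169 (2007), 219--320.

\bibitem{Aassoc} T. Arakawa, \emph{Associated varieties of modules over Kac-Moody algebras and $C_2$-cofiniteness of $W$-algebras}, Int. Math. Res. Not. (2015), 11605--11666.

\bibitem{A15} T. Arakawa, \emph{Rationality of $W$-algebras: principal nilpotent cases}, Ann. of Math. 182 (2015), 565--604.

\bibitem{ABEY} T. Arakawa, I. Alarcon Blatt, J. van Ekeren and W. Yan, \emph{Characters and fusion rules of boundary $W$-algebras}, arXiv:2509.09039.

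\bibitem{AE} T. Arakawa and J. van Ekeren, \emph{Rationality and fusion rules of exceptional $W$-algebras}, J. Eur. Math. Soc. 25 (2023), 2763--2813.

\bibitem{AEM} T. Arakawa, J. van Ekeren and A. Moreau, \emph{Singularities of nilpotent Slodowy slices and collapsing levels of $W$-algebras}, Forum Math. Sigma 12 (2024); arXiv:2102.13462.

\bibitem{BPZ} A. A. Belavin, A. M. Polyakov and A. B. Zamolodchikov, \emph{Infinite conformal symmetry in two-dimensional quantum field theory}, Nuclear Phys. B 241 (1984), 333--380.

\bibitem{Bou} P. Bouwknegt, \emph{Extended conformal algebras}, Phys. Lett. B 207 (1988), 295--299.

\bibitem{CL} T. Creutzig and A. R. Linshaw, \emph{Trialities of $W$-algebras}, Camb. J. Math. 10 (2022), 69--194.

\bibitem{DSK} A. De Sole and V. G. Kac, \emph{Freely generated vertex algebras and non-linear Lie conformal algebras}, Comm. Math. Phys. 254 (2005), 659--694.

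\bibitem{vEN} J. van Ekeren and S. Nakatsuka, \emph{Some isomorphisms between exceptional $W$-algebras}, arXiv:2408.08371.

\bibitem{FS} J. M. Figueroa-O'Farrill and S. Schrans, \emph{The spin $6$ extended conformal algebra}, Phys. Lett. B 245 (1990), 471--476.

\bibitem{FKW} E. Frenkel, V. G. Kac and M. Wakimoto, \emph{Characters and fusion rules for $W$-algebras via quantized Drinfeld-Sokolov reduction}, Comm. Math. Phys. 147 (1992), 295--328.

\bibitem{FHL} I. B. Frenkel, Y.-Z. Huang and J. Lepowsky, \emph{On axiomatic approaches to vertex operator algebras and modules}, Mem. Amer. Math. Soc. 104 (1993), no. 494.

\bibitem{FK} I. B. Frenkel and V. G. Kac, \emph{Basic representations of affine Lie algebras and dual resonance models}, Invent. Math. 62 (1980), 23--66.

\bibitem{IK03} K. Iohara and Y. Koga, \emph{Representation theory of Neveu-Schwarz and Ramond algebras I: Verma modules}, Adv. Math. 178 (2003), 1--65.

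\bibitem{IK} K. Iohara and Y. Koga, \emph{Representation theory of the Virasoro algebra}, Springer, 2011.

\bibitem{KRW} V. G. Kac, S.-S. Roan and M. Wakimoto, \emph{Quantum reduction for affine superalgebras}, Comm. Math. Phys. 241 (2003), 307--342.

\bibitem{KW88} V. G. Kac and M. Wakimoto, \emph{Modular invariant representations of infinite-dimensional Lie algebras and superalgebras}, Proc. Nat. Acad. Sci. USA 85 (1988), 4956--4960.

\bibitem{KW04} V. G. Kac and M. Wakimoto, \emph{Quantum reduction and representation theory of superconformal algebras}, Adv. Math. 185 (2004), 400--458.

\bibitem{KW08} V. G. Kac and M. Wakimoto, \emph{On rationality of $W$-algebras}, Transform. Groups 13 (2008), 671--713.

\bibitem{KW17} V. G. Kac and M. Wakimoto, \emph{A remark on boundary level admissible representations}, C. R. Math. Acad. Sci. Paris 355 (2017), 128--132.

\bibitem{KL} S. Kanade and A. R. Linshaw, \emph{Universal two-parameter even spin $W_\infty$-algebra}, Adv. Math. 355 (2019), 106774.

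\bibitem{KWatts} H. G. Kausch and G. M. T. Watts, \emph{A study of $W$-algebras using Jacobi identities}, Nuclear Phys. B 354 (1991), 740--768.

\bibitem{Li} H. Li, \emph{Symmetric invariant bilinear forms on vertex operator algebras}, J. Pure Appl. Algebra 96 (1994), 279--297.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

\end{thebibliography}

\end{document}
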